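\documentclass[amsmath,amssymb,nofootinbib,onecolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\ha}{\tfrac12}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Exact anomaly and causal dynamics of light charges in cold magnetized plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Force-free electrodynamics can be formulated as an effective theory of a cold fluid of magnetic field lines, and Iqbal has coupled it to extra charges in the lowest Landau level through a boson living on each line. In that construction the axial anomaly has no protected coefficient, the charges must be massless, and it is not known whether the equations can be evolved in time. We address all three limitations. To all orders in derivatives, the field strength differs from a frozen-in flux by an exact form. A periodic boson coupled to this flux obeys the Adler-Bell-Jackiw equation exactly, with a quantized coefficient, and can describe a degenerate gas of any mass. We then give an explicit action that completes the derivative expansion and has positive energy. We prove that its nonlinear equations are symmetric hyperbolic and causal on any spacetime if the pressure of the charges lies below a firehose threshold, and that they are not hyperbolic above it. The Michel monopole is an exact solution, and the lowest-Landau-level photon propagator of QED is recovered in a limit. By contrast, we find that the existing microscopic bosonized action has superluminal characteristics.
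\end{abstract}

\maketitle

\section{Introduction}

The plasma around a pulsar or an accreting black hole is often dense enough to short out the electric field along the magnetic field, yet too light to carry appreciable momentum. The theory of this regime is force-free electrodynamics (FFE) \cite{Uchida,Komissarov,GJ}. It has a well-posed initial value problem \cite{Komissarov,PM,CR}, but it sets $\mathbf E\cdot\mathbf B$ to zero and so can neither accelerate nor create particles.

A systematic way to go further is to treat the conservation of magnetic flux as a generalized global symmetry \cite{GKSW,GHI}. Gralla and Iqbal \cite{GI} wrote an effective field theory (EFT) on this basis whose leading term is FFE. Its higher-derivative terms, classified at second order in \cite{BP}, generate a nonzero $\mathbf E\cdot\mathbf B$.

\subsection{Light charges on field lines}

In a strong magnetic field, light charges occupy the lowest Landau level and move only along the field. Iqbal \cite{Iqbal} added such charges to the EFT by means of a bosonic field $\Theta$, with a shift symmetry that acts independently on each field line. That theory describes pair creation classically. It leaves three matters unresolved.

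First, the source in its anomaly equation is only proportional to $F\wedge F$, with a factor that depends on the equation of state, and no protected coefficient was found. Second, the charges are massless. It was suggested that a mass would break the shift symmetry and tie different field lines together. Third, the concrete model is a truncated derivative expansion whose initial value problem was not studied, although the intended applications call for numerical evolution.

The closest alternative is the action of Gralla \cite{Gralla}, who bosonized the lowest Landau level directly, following Thompson and Blaes \cite{TB}. It has the correct anomaly and a mass term. It lacks the shift symmetry on each field line, however, and we will see that it propagates signals faster than light. Later work has incorporated the anomaly into magnetohydrodynamics at finite temperature \cite{LL,DIP} and into its two-dimensional reduction \cite{DasIslam}. Causal formulations are known for dissipative magnetohydrodynamics \cite{AC,HK} and for neutral superfluids with vortex lines \cite{FMG}. To our knowledge, no theory of light charges in force-free plasma has been shown to combine the exact anomaly with causal nonlinear evolution. We construct one here.

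Several ingredients have precedents. A frozen-in field that differs from $F$ by the curl of a momentum is familiar in extended magnetohydrodynamics \cite{AsenjoComisso}. Actions for vortex fluids in superfluids and superconductors appear in \cite{CL,GD}, and currents on a single string in \cite{Witten,Carter}. The importance of line tension for hyperbolicity was emphasized in \cite{FMG}.

\subsection{Summary}

Section \ref{sec:bg} fixes conventions and recalls the theories we build on. Section \ref{sec:eft} derives the exact anomaly to all orders in derivatives and includes the electron mass. Section \ref{sec:model} presents a specific action, and Section \ref{sec:ivp} proves that its evolution is well posed and causal. Section \ref{sec:app} treats the Michel monopole and linear waves, and Section \ref{sec:conc} lists what remains open. The Appendix compares with \cite{Gralla}.

\section{Background}\label{sec:bg}

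We use signature $(-+++)$ and a canonically normalized photon. The unit of electric charge is $e$.

\subsection{Review of 2d bosonization}

A massless two-dimensional Dirac fermion of charge $q$ is equivalent to a periodic boson \cite{Coleman},
\be
S_{2d}=-\frac1{8\pi}\int d^2x\,(\p\phi)^2+\frac{q}{2\pi}\int\phi F,\qquad \phi\sim\phi+2\pi .
\ee
The winding of $\phi$ counts particles, and an axial rotation by an angle $\vartheta$ shifts $\phi$ by $2\vartheta$. In a magnetic field $B$, the lowest Landau level contains $|q|B/2\pi$ such fermions per unit area. Absorbing the sign of $q$ into $\phi$, the coefficients of $-\ha B(\p\phi)^2$ and of $B\phi F$ become \cite{TB,Gralla}
\be
\kappa=\frac{|q|}{8\pi^2},\qquad c=\frac{q^2}{4\pi^2}. \label{kc}
\ee

\subsection{Review of the EFT and its light charges}

The fields of \cite{GI} are a 1-form $a$ and two scalars $\Phi_{1,2}$. The joint level sets of the scalars are timelike surfaces, which we call sheets. Let $n\propto d\Phi_1\wedge d\Phi_2$ be the unit binormal, $\vep$ the area form of a sheet, and $h^{\mu\nu}$ the projector onto it. In an adapted local frame,
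\be
\vep=dt\wedge dz,\qquad n=dx\wedge dy,\qquad \vol=\vep\wedge n .
\ee
Indices $a,b,c$ are tangent to the sheet, indices $i,j$ are normal to it, and $D_a$ is its intrinsic derivative.

The theory is coupled to a 2-form source $b$. The physical field strength is defined by
\be
\delta S=\int F\wedge\delta b , \label{Fdef}
\ee
which fixes our sign convention for $b$. The 3-form $H=db$ is an electric current. The symmetries allow $a$ and $b$ to enter the action only through $H$ and the scalar $\mu$ defined by
\be
\mu\,\vol=n\wedge(b-da).
\ee
The leading Lagrangian is a function $P(\mu)$, and $P=\ha\mu^2$ gives FFE.

Light charges are introduced in \cite{Iqbal} by writing $b=\bar b+\Theta n$, where $\bar b$ is the fixed source. Their kinetic term is built from $d(\Theta n)$, and for constant $n$ it reads $-\ha Q(\mu)(D\Theta)^2$. The action is invariant under the string-dependent shift
\be
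\Theta n\to\Theta n+g(\Phi_1,\Phi_2)\,d\Phi_1\wedge d\Phi_2 \label{shift}
\ee
for any function $g$.

\section{Effective theory with an exact anomaly}\label{sec:eft}

\subsection{The frozen flux}

Let $S$ be any local action of the kind just described, with or without $\Theta$ and with any number of derivatives. Since $b$ enters through $\mu$ and $H$, there are a scalar $\rho$ and a 1-form $p$ such that
\be
\delta_bS=\int\left(\rho\,n\wedge\delta b-p\wedge d\,\delta b\right).
\ee
Both are local and gauge invariant. Comparison with \eqref{Fdef} gives $F=\rho n-dp$. This is the division into two types of terms made in \cite{GI}. The field $a$ enters through $\mu$ alone, so its equation of motion is $d(\rho n)=0$. With $G\equiv\rho n$ we therefore have, to all orders,
\be
F=G-dp,\qquad dG=0,\qquad G\wedge G=0. \label{frozen}
\ee
Thus $G$ is frozen into the sheets even when $\mathbf E\cdot\mathbf B\neq0$. We choose the orientation so that its magnitude is positive, and write $G=Bn$.

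It is convenient to make $G$ the basic variable. Replace $\mu$ in the action by an independent field $\mu'$, and add the constraint term $\int B(\mu-\mu')\vol$. If $P''\neq0$, the field $\mu'$ can be eliminated order by order in derivatives. The field $a$ now imposes $d(Bn)=0$, which is solved locally by choosing labels for which
\be
G=d\Phi_1\wedge d\Phi_2 .
\ee
The action becomes $\int G\wedge b$ plus a functional of $G$, $H$ and $d(\Theta n)$. Its leading term for FFE is $-\ha B^2$.

\subsection{Electric charge and the axial anomaly}

We now set
\be
\Theta n=c\,\phi\,G,\qquad \phi\sim\phi+2\pi, \label{phidef}
\ee
with $c$ constant. The periodicity is our one additional assumption, and it is inherited from two dimensions. In terms of $\Theta$ the period is $2\pi cB$, which varies from point to point. The shift \eqref{shift} becomes $\phi\to\phi+g(\Phi_1,\Phi_2)$, and the general action is
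\be
S=\int G\wedge b+S_1[G,H,Y],\qquad Y=d\phi\wedge G,\qquad H=d\bar b+cY . \label{general}
\ee
Here $cY$ is the electric current of the light charges. The explicit dependence of $S_1$ on $Y$ describes their own dynamics.

Define a 1-form $\sigma$ by $\delta S_1=-\int(p\wedge\delta H+\sigma\wedge\delta Y)$. Then $\sigma\wedge G$ is the Noether current of the light charges for shifts of $\phi$. Varying $\phi$ gives $\delta Y=d(\delta\phi\,G)$, and hence $(d\sigma+c\,dp)\wedge G=0$. By \eqref{frozen} this is
\be
d(\sigma\wedge G)=c\,F\wedge G . \label{lineanom}
\ee
Because $dg\wedge G=0$, the same equation holds with any weight $g(\Phi_1,\Phi_2)$ inserted on both sides, that is, on each field line separately.

Equation \eqref{frozen} also gives $F\wedge G=-dp\wedge G$, and so
\be
F\wedge F=2F\wedge G+dp\wedge dp .
\ee
Recalling that an axial rotation shifts $\phi$ by twice the angle, we define the axial current 3-form $J_A$ and find
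\be
\boxed{\;J_A=2\,\sigma\wedge G+c\,p\wedge dp,\qquad dJ_A=c\,F\wedge F .\;} \label{ABJ}
\ee
The second term in $J_A$ is a gauge-invariant higher-derivative improvement, which vanishes in homogeneous states. The field strength in \eqref{ABJ} is the full one defined by \eqref{Fdef}. Neither the equation of state nor any higher-derivative coupling appears.

The coefficient is quantized. Take space to be $S^1\times T^2$, with one flux quantum $2\pi/e$ through the torus, and let $\phi$ wind once around the circle. Since $p$ is globally defined, $G$ and $F$ have the same flux. The light species then carries electric charge
\be
\int cY=c\cdot2\pi\cdot\frac{2\pi}{e}.
\ee
This must be an integer multiple of $e$, so
\be
c=\frac{Me^2}{4\pi^2},\qquad M\in\mathbb Z . \label{quant}
\ee
It follows that $c$ cannot vary continuously with the couplings. For a Dirac fermion, \eqref{kc} gives $M=(q/e)^2$, and \eqref{ABJ} is then exactly the Adler-Bell-Jackiw equation.

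The normalization of the current matters in this statement. In a screened plasma $F\wedge F$ is itself the derivative of a gauge-invariant 3-form, so an anomaly equation for an unnormalized current would say little. The period of $\phi$ supplies the normalization.

\subsection{Electron mass}\label{sec:mass}

Let $u_a=D_a\phi$ and $\zeta=\ha u_au^a$. The lowest-order Lagrangian for the charges, including a possible potential that breaks the shift symmetry, is
\be
\mathcal L_\phi=-B\left[f(\zeta)+V(\phi)\right]. \label{Lphi}
\ee
It is linear in $B$ because it describes a fixed two-dimensional system on each unit of flux. Massless fermions have $f=\kappa\zeta$ and $V=0$. Through \eqref{phidef} this corresponds to $Q=\kappa/c^2B=2\pi^2/|q|^3B$, the value proposed in \cite{Iqbal}.

Now consider a degenerate gas of fermions of mass $m$. A collisionless gas in one dimension fills an interval of momenta. As long as the two edges of the interval stay smooth, its current and stress tensor are those of a perfect fluid. In the rest frame the interval is $[-k_F,k_F]$ and the density is $k_F/\pi=\sqrt{2\zeta}/2\pi$. The fluid Lagrangian is minus the rest-frame energy density, which gives
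\be
f(\zeta)=\frac{|q|}{4\pi^2}\int_{-k_F}^{k_F}dk\,\sqrt{k^2+m^2},\qquad \zeta=2k_F^2>0,\qquad V=0. \label{gas}
\ee
No expansion in $m$ has been made. Differentiating,
\be
f'=\frac{\kappa}{v_F},\qquad f'+2\zeta f''=\kappa\,v_F,\qquad v_F=\frac{k_F}{\sqrt{k_F^2+m^2}}, \label{gasder}
\ee
so small ripples travel along the field at the Fermi velocity.

This Lagrangian has no derivatives transverse to the sheets, and it preserves the string-dependent shift. Equations \eqref{lineanom} and \eqref{ABJ} therefore hold for any mass. When $m\neq0$, the current in them is an emergent one that tracks the motion of the Fermi points, and it differs from $\bar\psi\gamma^\mu\gamma^5\psi$. Electrons and positrons count as separate species, and pair creation is neglected, as is appropriate for parallel electric fields well below $m^2/|q|$.

For a small mass one may instead keep $f=\kappa\zeta$ and take $V\propto1-\cos\phi$, as in \cite{Gralla}. This breaks the shift symmetry but still introduces no transverse derivatives. We treat all these cases together by assuming that $f$ and $V$ are smooth and that, on the open interval where $f$ is defined,
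\be
f'>0,\qquad f''\le0,\qquad f'+2\zeta f''>0,\qquad f-\zeta f'\ge0,\qquad V\ge0 . \label{admissible}
\ee
For \eqref{gas} the first three conditions follow from \eqref{gasder}. The fourth follows from concavity and $f(0)=0$.

\section{Specific theory}\label{sec:model}

\subsection{Action}

A truncated derivative expansion need not define a sensible evolution. Equation \eqref{frozen} suggests a remedy, which is to keep $p$ as an independent field. For any finite number of species, labeled by $\alpha$, we take
\be
\boxed{\;S=\int\vol\left[-\frac Z4F_{\mu\nu}F^{\mu\nu}-\frac\chi2B^2-\frac{\Lambda^2}2p_\mu p^\mu-B\sum_\alpha(f_\alpha+V_\alpha)\right]+\int F\wedge b ,\;} \label{action}
\ee
where
\be
F=G-dp,\qquad b=\bar b+\sum_\alpha c_\alpha\phi_\alpha G,\qquad Z=1-\chi,\qquad 0<\chi<1 .
\ee
The independent fields are $\Phi_{1,2}$, $p$ and $\phi_\alpha$. The scale $\Lambda>0$ sets the plasma frequency of the equilibrium plasma. The parameter $\chi$ is the fraction of the magnetic tension that is assigned to the frozen flux. For a species with $V_\alpha=0$, the derivation of \eqref{ABJ} applies without change.

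To see the relation to the EFT, let $j^\mu$ be the vector dual to $H$ and let $j_G^\mu=\nabla_\nu G^{\mu\nu}$. The terms that depend on $p$ are
\be
p\cdot(Zj_G-j)-\frac{\Lambda^2}2p^2-\frac Z4(dp)_{\mu\nu}(dp)^{\mu\nu}.
\ee
Eliminating $p$ in powers of derivatives gives
\be
S=\int G\wedge b+\int\vol\left[-\ha B^2-B\sum_\alpha(f_\alpha+V_\alpha)+\frac{(Zj_G-j)^2}{2\Lambda^2}+O(\Lambda^{-4})\right].
\ee
For $V_\alpha=0$ this is a theory of the form \eqref{general} whose leading term is FFE. Since $j_G$ is dual to $d(B\vep)$, the cross term contains the operator $\Lambda^{-2}B\,d\vep\cdot db$ that was chosen in \cite{Iqbal} to generate $\mathbf E\cdot\mathbf B$. The action \eqref{action} supplies companions to that operator at every order.

\subsection{Equations of motion and stress tensor}

From now on $\bar b=0$. For any vector $v$ tangent to the sheets, $dG=0$ implies
\be
\nabla_\mu(Bv^\mu)=B\,D_av^a , \label{divid}
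\ee
because $\iota_v(B\,\vol)=(\iota_v\vep)\wedge G$. Let $E=\ha\vep^{\mu\nu}F_{\mu\nu}$ be the electric field along the sheet, so that $F\wedge G=-EB\,\vol$. Varying $p$ and $\phi_\alpha$ gives
\begin{align}
Z\nabla_\nu F^{\mu\nu}&=\Lambda^2p^\mu+j^\mu,\qquad j^\mu=-B\sum_\alpha c_\alpha\vep^{\mu\nu}u_{\alpha\nu}, \label{maxwell}\\
D_a(f_\alpha'u_\alpha^a)&=V_\alpha'+c_\alpha E . \label{phieq}
\end{align}
The current $j$ is conserved by \eqref{divid}. Thus $p$ obeys
\be
dp=G-F,\qquad\nabla_\mu p^\mu=0 . \label{peq}
\ee

The metric variation uses $\delta(\sqrt{-g}B)=\ha\sqrt{-g}\,B\,h^{\mu\nu}\delta g_{\mu\nu}$ and $\delta\zeta=-\ha u^\mu u^\nu\delta g_{\mu\nu}$. It gives
\begin{align}
T^{\mu\nu}&=Z\,T_{\rm M}^{\mu\nu}[F]+\Lambda^2\left(p^\mu p^\nu-\ha p^2g^{\mu\nu}\right)+w^{\mu\nu}+\ha\chi B^2g^{\mu\nu}, \label{T}\\
w^{\mu\nu}&=-\chi B^2h^{\mu\nu}+B\sum_\alpha\left[f_\alpha'u_\alpha^\mu u_\alpha^\nu-(f_\alpha+V_\alpha)h^{\mu\nu}\right],
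\end{align}
where $T_{\rm M}$ is the Maxwell stress tensor.

Given the other equations, diffeomorphism invariance makes the $\Phi_{1,2}$ equations equivalent to the normal components of $\nabla_\mu T^{\mu\nu}=0$, as in \cite{GI}. By \eqref{maxwell} and \eqref{peq}, the divergences of the first two terms in \eqref{T} are $-F^{\nu\mu}(\Lambda^2p_\mu+j_\mu)$ and $\Lambda^2(F-G)^{\nu\mu}p_\mu$.

Introduce an orthonormal frame $(\hat e_a,\hat e_i)$ adapted to the sheets, and define
\be
s_{\mu a}{}^i=\hat e^i\cdot\nabla_\mu\hat e_a,\qquad\beta_\mu=\nabla_\mu\ln B .
\ee
The components $s_{ab}{}^i$ are the extrinsic curvature of a sheet. Since $w$ is tangential, the normal part of its divergence is $w^{ab}s_{ab}{}^i$. The remaining equation of motion is therefore
\be
w^{ab}s_{ab}{}^i+\chi B^2\beta^i=\mathcal F^i,\qquad\mathcal F^i\equiv F^{i\mu}j_\mu+\Lambda^2G^{i\mu}p_\mu . \label{force}
\ee

\subsection{Energy and pressure}

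Let $\ell_\pm=\hat e_0\pm\hat e_z$ be the null directions in a sheet, so that $h=-\ha(\ell_+\ell_-+\ell_-\ell_+)$. Writing $u=u_+\ell_++u_-\ell_-$, we have $\zeta=-2u_+u_-$ and
\be
uu=u_+^2\,\ell_+\ell_++u_-^2\,\ell_-\ell_-+\zeta h . \label{uu}
\ee
It follows that
\be
w=-w_0h+\tau_+\ell_+\ell_++\tau_-\ell_-\ell_- , \label{wform}
\ee
with
\be
w_0=\chi B^2+B\eta,\qquad\eta=\sum_\alpha(f_\alpha-\zeta_\alpha f_\alpha'+V_\alpha)\ge0,\qquad\tau_\pm=B\sum_\alpha f_\alpha'u_{\alpha\pm}^2\ge0 .
\ee
The stress tensor is thus the sum of $ZT_{\rm M}[F]$, $\chi T_{\rm M}[G]$, a tensor of massless scalar type, the string tension $-B\eta h$, and two null dusts. Each of these obeys the dominant energy condition, and so $T^{\mu\nu}$ does too.

A boost along the field rescales $\tau_+$ and $\tau_-$ by reciprocal factors. The invariant
\be
P_\parallel=2\sqrt{\tau_+\tau_-}-B\eta
\ee
is the pressure of the light charges along the field, in the frame where their momentum vanishes if there is one.

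\section{Causal evolution}\label{sec:ivp}

The state $U$ at a point consists of $B>0$, an oriented timelike plane, vectors $u_\alpha$ in that plane, and the values of $\phi_\alpha$, $F$ and $p$. Initial data on a spacelike hypersurface $\Sigma$ must obey four constraints:
\begin{itemize}
\item the pullback of $dG=0$;
\item the pullback of $dp=G-F$;
\item Gauss's law, which is the normal component of \eqref{maxwell};
\item the component of $u_\alpha=D\phi_\alpha$ along the field lines in $\Sigma$.
\end{itemize}
The last three are easy to solve. They fix the magnetic part of $F$, the normal component of $p$ and one component of each $u_\alpha$ in terms of the remaining data.

\medskip
\noindent\textbf{Main result.} \emph{Consider the theory \eqref{action} on a smooth oriented and time-oriented spacetime, with every species obeying \eqref{admissible}. Let smooth initial data on $\Sigma$ satisfy the constraints and}
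\be
P_\parallel<\chi B^2 . \label{firehose}
\ee
\emph{Then the equations of motion have a unique smooth solution $U$ near $\Sigma$. It depends continuously on the data, and no disturbance travels faster than light. At any state with $P_\parallel>\chi B^2$ the equations are not hyperbolic.}
\medskip

There is no restriction on the size of $E$ or of any gradient. Moreover, \eqref{firehose} need not exclude any state in which the lowest Landau level is a good description. One massless species with Fermi momentum $k_F$ has $P_\parallel=|q|Bk_F^2/4\pi^2$. For the small value $\chi=q^2/2\pi^2$, condition \eqref{firehose} reads $k_F^2<2|q|B$, which says precisely that the next Landau level is empty.

We use the standard theorem on symmetric hyperbolic systems \cite{Kato,Geroch}, in the following form. Suppose that the equations are
\be
\mathcal A^\mu(\nabla_\mu U,\delta'U)=\mathcal S(\delta'U)\quad\text{for all variations }\delta'U, \label{SH}
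\ee
where $\mathcal A^\mu$ is symmetric and bilinear, $\mathcal S$ is linear, and both depend smoothly on the point and on $U$. Suppose also that the vector $\mathcal A^\mu(\delta U,\delta U)$ is nonzero, causal and future-directed whenever $\delta U\neq0$. Then smooth data on a spacelike hypersurface determine a unique smooth local solution. It depends continuously on the data, and its value at a point depends only on the data in the causal past of that point.

We first write the equations in first-order form. We then construct $\mathcal A^\mu$ from an energy current, in the spirit of \cite{Christodoulou}, and finally check that the constraints propagate.

\subsection{First-order equations}

A variation of the state is specified by
\be
\beta=\delta\ln B,\qquad s_a{}^i=\hat e^i\cdot\delta\hat e_a,\qquad v_{\alpha a}=\hat e_a\cdot\delta u_\alpha,
\ee
together with $\delta\phi_\alpha$, $\delta F$ and $\delta p$. These are independent linear coordinates on the space of variations. The derivative $\nabla_\mu U$ is one such variation for each $\mu$, with components $\beta_\mu$, $s_{\mu a}{}^i$, $v_{\alpha\mu a}$ and so on.

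Evaluating $d(B\,\hat e^x\wedge\hat e^y)$ on the frame shows that $dG=0$ is equivalent to
\be
s_{0z}{}^i=s_{z0}{}^i,\qquad C_a\equiv\beta_a+s_{ia}{}^i=0 . \label{bianchi}
\ee
The first equation is the Frobenius condition for the planes to be tangent to surfaces. For each species, dropping its label, $u=D\phi$ and \eqref{phieq} give
\be
v_{0z}=v_{z0},\qquad\tilde w^{ab}v_{ab}=-(V'+cE),\qquad\tilde w^{ab}\equiv-f'h^{ab}-f''u^au^b . \label{scalar1}
\ee
No derivative of $B$ or of the plane appears in \eqref{scalar1}, and no $v_{\mu a}$ appears in \eqref{force}. This separation is a consequence of \eqref{Lphi} being linear in $B$ and free of transverse derivatives. The quantities $\mathcal F^i$, $E$ and $j^\mu$ are algebraic in $U$.

\subsection{An energy current}

Let $w$ be any tensor of the form \eqref{wform} with $\tau_\pm\ge0$ and
\be
w_0>2\sqrt{\tau_+\tau_-}. \label{wcond}
\ee
We can then boost the frame along the sheet so that
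\be
\Delta\equiv w_0-\tau_+-\tau_->0 .
\ee
The allowed rapidities form an open interval. A partition of unity therefore lets us choose $\hat e_0$ as a smooth function of the point and the state.

For $0\le K\le w_0$, define a vector $\mathcal J$, quadratic in $(\beta,s_a)$, by
\be
\mathcal J^a=2w^{ab}\,s_b\cdot s_0+\hat e_0^a\left(K\beta^2-w^{bc}\,s_b\cdot s_c\right),\qquad\mathcal J^i=2K\beta\,s_0{}^i . \label{J}
\ee
The dot contracts normal indices. We claim that $\mathcal J$ is causal and future-directed, and that it vanishes only if $s_a=0$ and $K\beta=0$.

Set $s_\pm=s_0\pm s_z$. Substituting \eqref{wform}, the tangential part of $\mathcal J$ is
\be
\ha(a_++K\beta^2)\,\ell_++\ha(a_-+K\beta^2)\,\ell_-,\qquad a_\pm=\Delta|s_\mp|^2+4\tau_\pm|s_0|^2 .
\ee
Thus $\mathcal J^0\geq 0$, with equality only in the stated case. Since $\ell_+\cdot\ell_-=-2$,
\begin{align}
-\mathcal J^\mu\mathcal J_\mu&=(a_++K\beta^2)(a_-+K\beta^2)-4K^2\beta^2|s_0|^2\nonumber\\
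&\ge K\beta^2\left[(\sqrt{a_+}+\sqrt{a_-})^2-4K|s_0|^2\right],
\end{align}
by the Cauchy-Schwarz inequality. The triangle inequality for the two-component vectors $(\sqrt\Delta\,|s_\mp|,\,2\sqrt{\tau_\pm}\,|s_0|)$, together with $|s_+|+|s_-|\ge2|s_0|$, gives
\be
(\sqrt{a_+}+\sqrt{a_-})^2\ge\Delta\left(|s_+|+|s_-|\right)^2+4\left(\sqrt{\tau_+}+\sqrt{\tau_-}\right)^2|s_0|^2\ge4w_0|s_0|^2 .
\ee
Hence $-\mathcal J^\mu\mathcal J_\mu\ge4K(w_0-K)\beta^2|s_0|^2\ge0$, which proves the claim.

\subsection{Symmetric form}

We build $\mathcal A^\mu$ as a direct sum of blocks.

\emph{The sheets.} Take $w$ to be the tensor in \eqref{force}, and take $K=\chi B^2$. Condition \eqref{wcond} is then exactly \eqref{firehose}, and $K\le w_0$ because $\eta\ge0$. Let $\mathcal A^\mu$ be the symmetric bilinear form whose diagonal is \eqref{J}. Inserting $\nabla_\mu U$ in its first slot gives
\be
\mathcal A^\mu(\nabla_\mu U,\delta'U)=s_{0i}'\left(w^{ab}s_{ab}{}^i+K\beta^i\right)+w^{zb}\,s_b'\cdot(s_{z0}-s_{0z})+K\beta'\,C_0 . \label{block}
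\ee
We set this equal to $s'_{0i}\mathcal F^i$. The coefficient of $\beta'$ gives $C_0=0$. The coefficient of $s_z'$ gives the Frobenius condition, because $w^{zz}=-\Delta\neq0$. The coefficient of $s_0'$ then gives \eqref{force}. Conversely, these three equations imply that \eqref{block} equals $s'_{0i}\mathcal F^i$.

\emph{The charges.} By \eqref{uu}, the tensor $\tilde w$ also has the form \eqref{wform}, with
\be
\tilde w_0=f'+\zeta f'',\qquad\tilde\tau_\pm=-f''u_\pm^2\ge0 .
\ee
The combination $\tilde w_0-2\sqrt{\tilde\tau_+\tilde\tau_-}$ equals $f'$ for $\zeta\le0$ and $f'+2\zeta f''$ for $\zeta>0$. It is positive by \eqref{admissible}.

For each species we may therefore use \eqref{J} with $w\to\tilde w$, $s_a\to v_a$ and $K=0$, in a frame chosen for that species. The computation \eqref{block}, with source $-v_0'(V'+cE)$, gives the two equations \eqref{scalar1}. We evolve $\phi$ by $\hat e_0^\mu\nabla_\mu\phi=\hat e_0\cdot u$, whose block is $\hat e_0^\mu\,\delta\phi\,\delta'\phi$.

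\emph{The fields $F$ and $p$.} Let $N$ be the future unit normal to a spacelike foliation containing $\Sigma$. We evolve $F$ by $\iota_NdF=0$ and the spatial part of \eqref{maxwell}. We evolve $p$ by $\iota_N(dp-G+F)=0$ and $\nabla_\mu p^\mu=0$. These are Maxwell's equations and the first-order form of the wave equation, with algebraic sources. They have the form \eqref{SH}, with the usual energy currents
\be
-T_{\rm M}^{\mu\nu}[\delta F]\,N_\nu,\qquad-\left(\delta p^\mu\delta p^\nu-\ha\,\delta p^2g^{\mu\nu}\right)N_\nu .
\ee

Each block is nonzero, causal and future-directed on its own nonzero variations. The same is therefore true of their sum, and the theorem quoted above applies.

\subsection{Constraints}

Every solution of the full equations that obeys \eqref{firehose} solves the symmetric system. This gives uniqueness. It remains to show that the solution of the symmetric system satisfies the equations that were left out.

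The Frobenius condition is one of the evolution equations, so the sheets exist and $dG=C\wedge G$, where $C=C_a\hat e^a$. Taking the exterior derivative gives $dC\wedge G=0$, so $C$ is closed on each sheet. We also have $C(\hat e_0)=0$. By Cartan's formula, $C$ is Lie transported along $\hat e_0$ within each sheet. On $\Sigma$ it vanishes on $\hat e_0$ and, by the initial constraint, on the direction of the field line in $\Sigma$. Hence $C=0$ everywhere and $dG=0$. Darboux's theorem then provides the local labels $\Phi_{1,2}$.

The same argument applies to $D\phi_\alpha-u_\alpha$. This form is closed on each sheet, annihilates the vector used to evolve $\phi_\alpha$, and vanishes on $\Sigma$. Thus $u_\alpha=D\phi_\alpha$, and $\nabla_\mu j^\mu=0$ follows from \eqref{divid}.

Finally, consider in turn the forms $dF$, the dual of $Z\nabla_\nu F^{\mu\nu}-\Lambda^2p^\mu-j^\mu$, and $dp-G+F$. Each is closed by what has already been shown. Each is annihilated by $\iota_N$ because of the evolution equations, and each vanishes on $\Sigma$. They are therefore transported along $N$ and vanish everywhere. This establishes existence and causality.

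\subsection{The firehose threshold}

Suppose instead that $P_\parallel>\chi B^2$. In the basis $\ell_\pm$, the matrix $w$ has positive diagonal entries and determinant $\tau_+\tau_--w_0^2/4>0$. It is therefore positive definite.

Consider a variation with covector $k$ given by $s_a{}^i=k_a\xi^i$, where $k_i\xi^i=0$, with all other components zero. It solves the principal part of all the equations, constraints included, whenever
\be
w^{ab}k_ak_b=0 .
\ee
Write $k=k'-\omega N$ for any timelike $N$, with $k'$ real and not proportional to $N$ on the sheet. Positive definiteness forces the roots $\omega$ to be non-real. The equations are thus not hyperbolic with respect to any time function, which completes the proof of the main result.

This is the firehose instability. On a single string, transverse waves likewise become unstable when the pressure of the current overcomes the tension \cite{Carter}.

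\section{Applications}\label{sec:app}

\subsection{Michel monopole}

Take one massless species. We show that every FFE solution whose current $j_F^\mu=\nabla_\nu F^{\mu\nu}$ flows along null geodesics gives an exact solution of \eqref{action}, for all $\chi$ and $\Lambda$.

Set $p=0$ and $G=F$, so that $E=0$. The force-free current is tangent to the sheets, and $D_a(j_F^a/B)=0$ by \eqref{divid}. On each simply connected sheet there is therefore a $\phi$ for which $j=Zj_F$. This solves \eqref{maxwell} and \eqref{peq}.

The gradient $u$ is null and parallel to $j_F$. In null coordinates on a sheet this means $\p_+\phi\,\p_-\phi=0$, which for smooth $\phi$ implies $\p_+\p_-\phi=0$. Thus \eqref{phieq} holds. In \eqref{force}, the right-hand side and the terms proportional to $\chi$ vanish by the force-free equations. The remaining term is $\kappa Bu^au^bs_{ab}{}^i$, which vanishes because the flow is geodesic.

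The rotating monopole of Michel \cite{Michel,GJ}, with magnetic charge $q_{\rm M}>0$ and angular velocity $\Omega$, is of this kind:
\be
F=q_{\rm M}\sin\theta\,d\theta\wedge\left[d\varphi-\Omega\,d(t-r)\right],\qquad B=\frac{q_{\rm M}}{r^2},\qquad j_F=-2\Omega B\cos\theta\,(\p_t+\p_r).
\ee
For $\phi=\lambda(\theta)(t-r)$ one has $u=-\lambda(\p_t+\p_r)$ and $j=-cB\lambda(\p_t+\p_r)$. The solution is therefore
\be
\phi=\frac{8\pi^2Z\,\Omega\cos\theta}{q^2}\,(t-r). \label{michel}
\ee
It describes a wind of purely outgoing chiral charges, with no parallel electric field. It has $P_\parallel=0$, so it lies inside the region \eqref{firehose} at every radius, including beyond the light cylinder. In \cite{Iqbal} the monopole was treated perturbatively and acquired a corotating cloud of charge. The exact solution \eqref{michel} shows that such a cloud is not required by the symmetries or by the anomaly.

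\subsection{Waves in a uniform field}

Consider massless species in flat space, about the background $F=G=B\,dx\wedge dy$ with $p=\phi_\alpha=0$. Write $\delta F=d\,\delta A$, $\delta G=d\,\delta A'$ and $p=\delta A'-\delta A$. The condition $G\wedge G=0$ requires $\delta G_{tz}=0$. The quadratic Lagrangian is
\be
-\frac Z4(\delta F)^2-\frac\chi4(\delta G)^2-\frac{\Lambda^2}2(\delta A'-\delta A)^2-B\sum_\alpha\left[\frac{\kappa_\alpha}2(D\phi_\alpha)^2+c_\alpha\phi_\alpha E\right].
\ee

For generic momentum $k=k_\parallel+k_\perp$, this is diagonal in the three transverse polarizations $\vep_{ab}k^b$, $n_{ij}k^j$ and $k_\perp^2k_\parallel-k_\parallel^2k_\perp$. The first is absent from $\delta A'$, and it is the only one that couples to $\phi_\alpha$. Eliminating $\phi_\alpha$ and $\delta A'$ gives the inverse photon propagators
\be
\mathcal D_1=Zk^2+\Lambda^2+\sum_\alpha\omega_\alpha^2,\qquad\mathcal D_2=\mathcal D_3=k^2\,\frac{\Lambda^2+\chi Zk^2}{\Lambda^2+\chi k^2},
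\ee
where
\be
\omega_\alpha^2=\frac{c_\alpha^2B}{\kappa_\alpha}=\frac{|q_\alpha|^3B}{2\pi^2}.
\ee
The zeros at $k^2\neq0$ are the three gapped modes that \eqref{action} adds to the EFT. One has squared gap $(\Lambda^2+\sum_\alpha\omega_\alpha^2)/Z$, and two have squared gap $\Lambda^2/\chi Z$.

Removing the equilibrium plasma corresponds to $\Lambda,\chi\to0$. In this limit
\be
\mathcal D_1\to k^2+\sum_\alpha\omega_\alpha^2,\qquad\mathcal D_{2,3}\to k^2 .
\ee
This is the one-loop propagator of massless QED in the lowest Landau level, for transverse wavelengths long compared with the magnetic length \cite{MS}.

\section{Conclusions}\label{sec:conc}

Coupling a periodic boson to the frozen flux $G$ makes the anomaly exact and its coefficient quantized, to all orders in the derivative expansion. The same variables accommodate a degenerate gas of any mass. They also lead to the action \eqref{action}, whose nonlinear evolution is causal and well posed up to a sharp pressure threshold. Its first-order form is a natural starting point for simulations of magnetospheres with unscreened electric fields.

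Several questions remain. The anomaly equation holds for the whole class of effective theories, but the well-posedness result concerns one completion. We have not derived $\chi$ and $\Lambda$ from QED, and the gapped modes should be viewed as a model of the physics at the cutoff. The relation to the EFT is a formal expansion in derivatives, for which we have not proved an error estimate.

Existence is also only local in time. Solutions may develop shocks or current sheets, or may reach the firehose threshold. In the last case one expects higher Landau levels to become populated, and a theory that includes their transverse pressure would be the natural next step.

\appendix
\section{Comparison to microscopic bosonization}

For massless fermions, the action of \cite{Gralla} reads in our conventions
\be
S=\int\vol\left[-\frac14F_{\mu\nu}F^{\mu\nu}-\frac\kappa2B_F\,h_F^{\mu\nu}\p_\mu\phi\,\p_\nu\phi\right]+\frac c2\int\phi\,F\wedge F .
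\ee
Here $h_F$ projects onto the timelike invariant plane of $F$, and $B_F$ is the magnetic field in a frame where $\mathbf E$ and $\mathbf B$ are parallel. When $\mathbf E\cdot\mathbf B\neq0$ these planes are in general not tangent to surfaces. There is then no analogue of the shift \eqref{shift}.

The configuration $F=B\,dx\wedge dy$, $\phi=\lambda y$ is an exact solution for any constant $\lambda$. Indeed $d\phi\wedge F$ and $F\wedge F$ vanish, and the kinetic term is quadratic in the perturbations.

To first order, the invariant plane is spanned by $\p_a+s_a{}^i\p_i$, with $s_a{}^y=\delta F_{ax}/B$. The $F\wedge F$ coupling contributes only terms with one derivative, after an integration by parts. The two-derivative part of the quadratic Lagrangian is therefore
\be
-\frac14(\delta F)^2-\frac{\kappa B}2\left(\p_a\delta\phi+\frac\lambda B\delta F_{ax}\right)\left(\p^a\delta\phi+\frac\lambda B\delta F^a{}_x\right).
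\ee
For perturbations that depend only on $t$ and $x$, the component $\delta A_z$ decouples from the others in this expression. Its Lagrangian is
\be
\ha(\p_t\delta A_z)^2-\ha\left(1+\frac{\kappa\lambda^2}B\right)(\p_x\delta A_z)^2 .
\ee
The characteristic speed obeys
\be
v^2=1+\frac{|q|\lambda^2}{8\pi^2B},
\ee
and so it exceeds the speed of light for every $\lambda\neq0$.

Transverse gradients of $\phi$ are hard to avoid. They grow linearly in time whenever neighboring field lines carry different steady currents, as in \eqref{michel}. In the theory \eqref{action} with $V=0$ they have no effect, since $\phi=\lambda y$ is related to $\phi=0$ by the string-dependent shift.

\end{document}
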